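# Finite parabolic subgroups and the values of Lusztig's $\mathbf a$-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a Coxeter group of finite rank with a weight function satisfying Lusztig's properties P1–P15; equal parameters always do. We show that every value of the $\mathbf a$-function on $W$ is the order of vanishing of a vector of rational functions built from the finite parabolic subgroups alone. The leading term of this vector records the conjugacy class of a distinguished involution. We deduce a bound on the number of $\mathbf a$-values that is independent of the weights, and we determine all $\mathbf a$-values for several infinite families of indefinite type.

## Introduction

This paper concerns the extent to which the $\mathbf a$-function of an arbitrary Coxeter group is controlled by the finite parabolic subgroups. Our main tool is a congruence modulo $p$ for the traces of $p$-th powers in the Hecke algebra.

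In Green's theory of tabular algebras [11], the $\mathbf a$-function is read off from the leading behaviour of a trace, and it governs the passage to an asymptotic algebra. The model is the Hecke algebra with its Kazhdan–Lusztig basis, and Green asks what can be said outside type $A$. The asymptotic ring is now available for every Coxeter group of finite rank with equal parameters. This follows from the positivity theorem of Elias and Williamson [8] and the boundedness theorem of Chen and Hu [6]. Much less is known about which cells and which $\mathbf a$-values occur.

Lusztig expects every two-sided cell to meet a finite standard parabolic subgroup; see [15, §13.12]. This would imply

$$\mathbf a(W)=\bigcup_{W_I\text{ finite}}\mathbf a(W_I).\tag{$*$}$$

He proved the conjecture for affine Weyl groups with equal parameters, using the classification of unipotent classes [14, Theorem 4.8]. Cells have also been described explicitly for right-angled groups, groups with complete graph and hyperbolic groups of rank three [2, 20, 9]. Belolipetsky and Gunnells [3] have made related conjectures about distinguished involutions. For general $W$, the best result known to us is that the two sides of $(*)$ have the same largest element. This is due to Hu and Xue [13], who also report proofs by Tang and by Gan, Tang and Xie.

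Our main result (Theorem 4.1.2) constrains all the values, in every Coxeter group of finite rank. From the character tables of the finite parabolic Hecke algebras we form a finite dimensional space $\mathcal V$ of vectors of rational functions. We show that each distinguished involution $d$ gives a vector in $\mathcal V$ that vanishes at $v=\infty$ to order exactly $\mathbf a(d)$, and whose leading term identifies the conjugacy class of $d$. In particular, the number of $\mathbf a$-values is at most the number of conjugacy classes of finite cyclic subgroups of $W$ (Corollary 4.2.2).

For discrete series of affine Hecke algebras, Euler–Poincaré functions express formal degrees in terms of finite parabolic subalgebras [18]. That method needs finite dimensional modules, and cell modules are usually infinite dimensional. We use instead the Frobenius argument that Zalesskii [21] and Bass [1] applied to idempotents in group rings. To make it applicable, we lift idempotents of the asymptotic ring to elements of the Hecke algebra whose powers have bounded degree (Proposition 3.2.1).

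The last part of the paper proves $(*)$ for a class of groups that includes many in which all the labels $m_{st}$ are finite (Theorem 5.2.1). Among them are the groups of all complete multipartite graphs, the groups of all graphs with no induced claw and no induced pair of disjoint edges, and the compact hyperbolic group $[3,5,3]$. We do not prove Lusztig's conjecture itself: our conclusions concern values rather than cells, and we do not obtain $(*)$ for every $W$. The final section shows where the method stops.

## 1. Preliminaries

In §1 we fix notation and define the space $\mathcal V$. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $L$ is a weight function with positive integer values on $S$. A subset $I\subseteq S$ is *spherical* if $W_I$ is finite. Rational functions of $v$ are expanded in powers of $v^{-1}$, and $\deg$ denotes the highest power of $v$ that occurs, with $\deg 0=-\infty$.

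### 1.1 Hecke algebras and the asymptotic ring

Let $\mathcal A=\mathbb Z[v,v^{-1}]$. The Hecke algebra $\mathcal H$ has $\mathcal A$-basis $\{T_w\}$, with $T_s^2=1+\xi_sT_s$ and $\xi_s=v^{L(s)}-v^{-L(s)}$. Write $\mathcal H_I$ for its parabolic subalgebras and $\flat$ for the anti-automorphism $T_w\mapsto T_{w^{-1}}$.

The Kazhdan–Lusztig basis is $C_w=\sum_y p_{y,w}T_y$, where $p_{w,w}=1$ and $\deg p_{y,w}<0$ for $y\ne w$. It satisfies $C_w^\flat=C_{w^{-1}}$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$ and put $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. This function is bounded [6]. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$.

The asymptotic ring $J$ has $\mathbb Z$-basis $\{t_w\}$ and product $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. We put $t_w^\flat=t_{w^{-1}}$.

From §3 onwards we assume P1–P15 of [15, §14.2]. These hold when $L=\ell$, and more generally in the quasisplit case, by [15, Chapters 15 and 16] together with [6, 8]. We use the following consequences [15, Chapters 14 and 18].

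- **(J1)** The span $\mathcal H^{\ge b}$ of the $C_z$ with $\mathbf a(z)\ge b$ is a two-sided ideal, stable under $\flat$.
- **(J2)** We have $\gamma_{x,y,z}=0$ unless $\mathbf a(x)=\mathbf a(y)=\mathbf a(z)$. The ring $J$ is associative, and it is the direct sum of the ideals $J_b$ spanned by the $t_z$ with $\mathbf a(z)=b$.
- **(J3)** We have $\deg p_{1,z}\le-\mathbf a(z)$. Let $\mathcal D$ be the set on which equality holds, and for $d\in\mathcal D$ let $n_d$ be the leading coefficient of $p_{1,d}$. Then $d^2=1$ and $n_d=\pm1$. Every value of $\mathbf a$ is taken on $\mathcal D$.
- **(J4)** The elements $1_d=n_dt_d$ are orthogonal idempotents. For each $x$, one of them fixes $t_x$ under left multiplication and the others annihilate it. The same holds on the right.
- **(J5)** We have $\sum_{d\in\mathcal D}n_d\gamma_{x^{-1},y,d}=\delta_{x,y}$.

The elements of $\mathcal D$ are the *distinguished involutions*; there may be infinitely many. By (J4), the ring $J_b$ acts faithfully on itself by left multiplication.

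### 1.2 Traces attached to involutions

Let $\mathcal O$ be the finite set of conjugacy classes of elements $w\in W$ with $w^2=1$. We denote the class of the identity by $1$.

**Definition 1.2.1.** For $O\in\mathcal O$, let $\theta_O:\mathcal H\to\mathcal A$ be the linear map with $\theta_O(T_w)=1$ if $w\in O$, and $\theta_O(T_w)=0$ otherwise.

Thus $\theta_1$ is the standard trace, which in type $A$ is the tabular trace of [11, Example 1.3.5]. For finite $W$, the next lemma amounts to the centrality of $\sum_{w\in O}T_w$, which is used by Bonnafé and Geck [5].

**Lemma 1.2.2.** *Each $\theta_O$ is a trace.*

*Proof.* It suffices to compare $\theta_O(T_sT_w)$ with $\theta_O(T_wT_s)$ for $s\in S$. The elements $sw$ and $ws$ are conjugate, so $T_{sw}$ and $T_{ws}$ contribute equally. A term $\xi_sT_w$ contributes only if $w\in O$. In that case $w=w^{-1}$, so $sw<w$ if and only if $ws<w$. ∎

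### 1.3 The space $\mathcal V$

Fix a cyclotomic field $K$, with ring of integers $R$, that splits all the finite groups $W_I$. For spherical $I$, the algebra $K(v)\mathcal H_I$ is split semisimple. Its irreducible characters $\chi_E$ take values in $R[v,v^{-1}]$ on $\mathcal H_I$. They correspond to the irreducible representations $E$ of $W_I$ under $v\mapsto1$, compatibly with parabolic induction and with $\operatorname{Gal}(K/\mathbb Q)$. For these facts see [10, §§7.3, 7.4, 9.1, 9.3].

**Definition 1.3.1.** Let $\varepsilon_E\in K(v)\mathcal H_I$ be a primitive idempotent belonging to $E$, and put
$$\Theta(E)=\big(\theta_O(\varepsilon_E)\big)_{O\in\mathcal O}.$$
Extend $\Theta$ linearly to combinations of representations. We define $\mathcal V\subseteq\mathbb Q(v)^{\mathcal O}$ to be the $\mathbb Q$-span of the vectors $\Theta(V)$, where $I$ is spherical and $V$ is a finite dimensional $\mathbb QW_I$-module.

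If $\mathfrak s_E$ is the Schur element of $E$, the formula for the central idempotents gives
$$\theta_O(\varepsilon_E)=\frac1{\chi_E(1)\,\mathfrak s_E}\sum_{x\in O\cap W_I}\chi_E(T_x).$$
So $\mathcal V$ can be computed from the finite parabolic subgroups and the fusion of their involutions in $W$.

**Example 1.3.2.** For the character $T_w\mapsto v^{L(w)}$ of $\mathcal H_I$, we have
$$\theta_O(\varepsilon_E)=\Big(\sum_{x\in O\cap W_I}v^{L(x)}\Big)\Big/\Big(\sum_{w\in W_I}v^{2L(w)}\Big).$$

**Lemma 1.3.3.**

(i) *If $I'\subseteq I$ are spherical, then $\Theta(\operatorname{Ind}_{W_{I'}}^{W_I}V)=\Theta(V)$.*

(ii) *The dimension of $\mathcal V$ is at most the number of conjugacy classes of finite cyclic subgroups of $W$.*

*Proof.* A primitive idempotent of $K(v)\mathcal H_{I'}$ splits in $K(v)\mathcal H_I$ according to the constituents of the induced module. This proves (i).

The $\mathbb Q$-span of the characters of $\mathbb QW_I$-modules consists of the $\mathbb Q$-valued functions whose value at $w$ depends only on the conjugacy class of $\langle w\rangle$. Using the inner product of characters, a linear form on $\mathcal V$ is therefore determined by such functions $f_I$, one for each spherical $I$. By (i) and Frobenius reciprocity, these are compatible with restriction.

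Suppose that $w\in W_I$ and $w'\in W_{I'}$ are conjugate in $W$. After conjugating within $W_I$ and $W_{I'}$, we may assume that $w'=ywy^{-1}$ with $y$ minimal in $W_{I'}yW_I$. By Kilmoyer's theorem, $w\in W_Q$ with $Q=I\cap y^{-1}I'y$. Since $T_yT_sT_y^{-1}=T_{ysy^{-1}}$ for $s\in Q$, and the $\theta_O$ are traces, we get $f_I(w)=f_{I'}(w')$. Hence $f_I(w)$ depends only on the $W$-conjugacy class of $\langle w\rangle$, and (ii) follows. ∎

## 2. Traces of $p$-th powers

This section does not use P1–P15. We show that, modulo a prime $p$, the values $\theta_O(h^p)$ can be computed inside the finite parabolic subalgebras.

### 2.1 Reduction modulo commutators

We need the following theorem, which extends a result of Geck and Pfeiffer for finite groups.

**Theorem 2.1.1** (Marquis [16, Theorem A]). *Consider a conjugacy class of $W$.*

(i) *Any element of the class can be brought to minimal length by successive conjugations by simple reflections, none of which increases the length.*

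(ii) *Any two elements of minimal length are linked by steps $w\mapsto xwx^{-1}$ between elements of minimal length, in each of which $\ell(xw)=\ell(x)+\ell(w)$ or $\ell(wx^{-1})=\ell(w)+\ell(x)$.*

The next argument is of a kind familiar from [12, 16]. It takes place in the Davis complex, a CAT(0) space on which $W$ acts properly and cocompactly [7]. A geodesic line that meets a wall either lies in the wall or crosses it at a single point [17].

**Lemma 2.1.2.** *Every conjugacy class contains an element $w$ of minimal length with one of the following properties:*

(a) *$w\in W_I$ for some spherical $I$;*

(b) *for every $n\ge1$, the element $T_w^n$ is a combination of elements $T_z$ with $z$ of infinite order.*

*Proof.* Take any $w$ in the class. If $w$ has finite order, let $X$ be a point fixed by $w$. Otherwise let $X$ be an axis of $w$. Choose a point $x\in X$ that lies on no wall except those containing $X$. Let $m$ be the number of walls that cross the segment from $x$ to $wx$; in the first case $m=0$.

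The lengths of the conjugates of $w$ are the numbers of walls separating $C$ from $wC$, as $C$ runs over the chambers. Given $C$, let $C'$ be the chamber containing $x$ that lies on the same side as $C$ of every wall containing $X$. Since $w$ permutes these walls, such a wall separates $C'$ from $wC'$ exactly when it separates $C$ from $wC$. There are precisely $m$ further walls separating $C'$ from $wC'$.

The walls that cross $X$ form $m$ orbits under $\langle w\rangle$. If $M$ is one of them, then the distance from $w^kx$ to $M$ tends to infinity with $|k|$, by convexity. So $w^kC$ lies on opposite sides of $M$ for $k\gg0$ and for $k\ll0$. Each of the $m$ orbits therefore contains a wall separating $C$ from $wC$. It follows that the minimal length is attained at a chamber containing $x$.

After conjugation, we may assume that this chamber is the fundamental one, so that $w$ has minimal length. The stabilizer of $x$ is then a finite group $W_I$, and it fixes $X$ pointwise. If $w$ has finite order, (a) holds.

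Otherwise $w$ normalizes $W_I$. Write $w=uy$, with $u\in W_I$ and $y$ minimal in $W_Iw$. Then $y$ preserves the fundamental chamber of the reflection group $W_I$. Hence $yIy^{-1}=I$, and each $y^n$ is minimal in $W_Iy^n$. Since $y$ acts on $X$ as $w$ does, counting walls gives $\ell(y^n)=nm$. Thus $T_y$ normalizes $\mathcal H_I$, and
$$T_w^n=(T_uT_y)^n\in\mathcal H_IT_{y^n}.$$
The right hand side is spanned by the $T_z$ with $z\in W_Iy^n$. Each such $z$ translates $X$ nontrivially, which proves (b). ∎

**Corollary 2.1.3.** *Every $h\in\mathcal H$ satisfies*
$$h\equiv\sum_{I\text{ spherical}}h_I+\sum_wf_wT_w\pmod{[\mathcal H,\mathcal H]},$$
*where $h_I\in\mathcal H_I$ and $f_w\in\mathcal A$, and the second sum runs over finitely many elements satisfying* (b).

*Proof.* A step as in Theorem 2.1.1 (ii) replaces $T_w$ by a conjugate in $\mathcal H$. So does a conjugation by a simple reflection that preserves the length. If $\ell(sws)=\ell(w)-2$, then
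$$T_w=T_sT_{sws}T_s\equiv T_{sws}+\xi_sT_{sw}.$$
By induction on length, the $T_w$ span $\mathcal H/[\mathcal H,\mathcal H]$ as $w$ runs over one element of minimal length from each class. Choose these elements by Lemma 2.1.2. ∎

### 2.2 The congruence

**Theorem 2.2.1.** *Let $h\in\mathcal H$. Suppose there are $P_O\in\mathcal A$ and $k_O\in\mathbb Z$ such that*
$$\deg\big(\theta_O(h^p)-P_O\big)<k_O$$
*for all $O\in\mathcal O$ and all sufficiently large primes $p$. Then there exists $F\in\mathcal V$ with $\deg(F_O-P_O)<k_O$ for all $O$.*

*Proof.* In an algebra of characteristic $p$, the $p$-th power map preserves the span of the commutators and is additive modulo that span. Apply this to Corollary 2.1.3. The terms satisfying (b) contribute nothing, because $\theta_O$ is supported on elements of finite order. Hence
$$\theta_O(h^p)\equiv\sum_I\theta_O(h_I^p)=\sum_{I,E}\chi_E(h_I^p)\,\theta_O(\varepsilon_E)\pmod{p\mathcal A}.$$

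Choose an integer $M\geq1$ such that the finitely many series $\theta_O(\varepsilon_E)$ have coefficients in $R'=R[1/M]$. Write
$$\chi_E(h_I)=\sum_jn_{I,E,j}\,v^j,\qquad n_{I,E,j}\in R.$$
The characteristic polynomial of $h_I$ on $E$ has coefficients in $R[v,v^{-1}]$, since this ring is integrally closed. The theory of symmetric functions then gives $\chi_E(h_I^p)\equiv\chi_E(h_I)^p\pmod p$.

Fix $\sigma\in\operatorname{Gal}(K/\mathbb Q)$. By Dirichlet's theorem, there are infinitely many primes $p$ such that $n^p\equiv\sigma(n)\pmod{pR}$ for all $n\in R$. For these primes,
$$\theta_O(h^p)\equiv\sum_jv^{jp}\,G^\sigma_{j,O}\pmod{pR'((v^{-1}))},\qquad G^\sigma_j=\sum_{I,E}\sigma(n_{I,E,j})\,\Theta(E).\tag{1}$$
The finitely many nonzero vectors $G_j^\sigma$ do not depend on $p$.

Fix $O$, and suppose that $G^\sigma_{j,O}\neq0$ for some $j>0$. Take the largest such $j$, and let $\alpha v^e$ be the leading term of $G^\sigma_{j,O}$. For large $p$, the coefficient of $v^{jp+e}$ on the right of (1) is $\alpha$. On the left it is zero, since the degree of $\theta_O(h^p)$ is bounded independently of $p$. So $\alpha\in pR'$ for infinitely many $p$, which is impossible. Hence $G_j^\sigma=0$ for $j>0$.

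The terms of (1) with $j<0$ have degrees tending to $-\infty$ as $p\to\infty$. For each $i\ge k_O$, the coefficients of $v^i$ in $G^\sigma_{0,O}$ and in $P_O$ are therefore congruent modulo infinitely many primes, so they are equal. Thus $\deg(G^\sigma_{0,O}-P_O)<k_O$.

Let $F$ be the average of the $G_0^\sigma$ over all $\sigma$. It satisfies the same inequalities, and
$$F=\sum_{I,E}m_{I,E}\,\Theta(E),\qquad m_{I,E}=\frac{\operatorname{Tr}_{K/\mathbb Q}(n_{I,E,0})}{[K:\mathbb Q]}\in\mathbb Q.$$
As $h_I$ is defined over $\mathcal A$, conjugating $E$ by $\sigma$ conjugates $n_{I,E,0}$ by $\sigma$. So $m_{I,E}$ is constant on Galois orbits, and $F\in\mathcal V$. ∎

## 3. Lifting from the asymptotic ring

We now assume P1–P15. For $d\in\mathcal D$, the element $n_dv^{-\mathbf a(d)}C_d$ behaves like an idempotent to leading order on its own cell. On lower cells its powers can have unbounded degree, so Theorem 2.2.1 need not apply to it. We show that finitely many corrections remove this growth, even when there are infinitely many left cells.

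### 3.1 Degrees on subquotients

**Definition 3.1.1.** Let $M_b=\mathcal H^{\ge b}/\mathcal H^{\ge b+1}$, with basis $\{C_z:\mathbf a(z)=b\}$. For $g\in\mathcal H$, let $\deg_b(g)$ be the largest degree of an entry in the matrix of left multiplication by $g$ on $M_b$. If $\deg_b(g)\le k$, let $\Lambda_{b,k}(g)$ be the coefficient of $v^k$ in this matrix. We regard it as an endomorphism of $J_b$, by identifying $C_z$ with $t_z$.

Each column of these matrices has finite support. Hence $\deg_b(gg')\le\deg_b(g)+\deg_b(g')$, and the leading coefficients multiply. We write $g=\sum_zg_zC_z$ for $g\in\mathcal H$, and $j=\sum_zj_zt_z$ for $j\in J$.

**Lemma 3.1.2.** *Suppose that $\deg g_z\le\mu$ whenever $\mathbf a(z)\le b$. Let $j\in J_b$ have as its coefficients the coefficients of $v^\mu$ in the $g_z$ with $\mathbf a(z)=b$. Then $\deg_b(g)\le\mu+b$, and $\Lambda_{b,\mu+b}(g)$ is left multiplication by $j$. In particular, $\deg_b(g)=\mu+b$ if $j\ne0$.*

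*Proof.* If $\mathbf a(z)>b$, then $C_z$ annihilates $M_b$, by (J1). If $\mathbf a(z)<b$, then $\deg_b(C_z)<b$, by (J2). If $\mathbf a(z)=b$, then $\Lambda_{b,b}(C_z)$ is left multiplication by $t_z$. The last assertion holds because $J_b$ acts faithfully on itself. ∎

**Lemma 3.1.3.** *Let $b>a\geq0$ and $g\in\mathcal H^{\ge a}$. Suppose that $\deg_{b'}(g)\le0$ for all $b'<b$. Then $\deg g_z\le-a$ if $\mathbf a(z)=a$, and $\deg g_z<-a$ if $a<\mathbf a(z)<b$.*

*Proof.* We may assume that $g_z\neq0$ for some $z$ with $\mathbf a(z)<b$. Let $\mu$ be the largest degree of such a coefficient. If $\mu$ is attained at an element with $\mathbf a(z)=b'<b$, then Lemma 3.1.2 gives $\mu+b'=\deg_{b'}(g)\le0$. Since $b'\ge a$, both claims follow. ∎

We give $J_b$ the positive definite form for which the $t_z$ are orthonormal.

**Lemma 3.1.4.** *Suppose that $\deg_b(g)$ and $\deg_b(g^\flat)$ are at most $k$, and put $\Lambda=\Lambda_{b,k}(g)$.*

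(i) *We have $\Lambda(jj')=\Lambda(j)j'$ for all $j,j'\in J_b$.*

(ii) *The transpose of $\Lambda$ is $\Lambda_{b,k}(g^\flat)$. In particular, left multiplications by $j$ and by $j^\flat$ are transposes of each other.*

*Proof.* For (i), take the coefficient of $v^{k+b}$ in the identity $g(C_xC_y)=(gC_x)C_y$ in $M_b$.

For (ii), let $f:M_b\to\mathcal A$ be the linear map that sends $C_d$ to $n_dv^{-b}$ for $d\in\mathcal D$ and the other basis elements to zero. Put $\beta(u,u')=f(u^\flat u')$. Then $\beta(gu,u')=\beta(u,g^\flat u')$. By (J5),
$$\beta(C_x,C_y)\in\delta_{x,y}+v^{-1}\mathbb Z[v^{-1}].$$
Comparing the coefficients of $v^k$ in $\beta(gC_x,C_y)=\beta(C_x,g^\flat C_y)$ gives the first claim. The second follows by taking $g=\sum_zj_zC_z$ and $k=b$. ∎

### 3.2 Lifts with bounded powers

**Proposition 3.2.1.** *Let $j\in J_a$ satisfy $j^\flat=j$. There exists $h\in\mathcal H^{\ge a}$ such that, for every $n\ge1$, all the coefficients of*
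$$h^n-v^{-a}\sum_z(j^n)_z\,C_z$$
*in the Kazhdan–Lusztig basis have degree less than $-a$.*

*Proof.* Start with $h=v^{-a}\sum_zj_zC_z$. Then $h^\flat=h$ and $\deg_b(h)\le0$ for $b\le a$. Also $\Lambda_{a,0}(h)$ is left multiplication by $j$. For $b=a+1,a+2,\dots$ in turn, we shall add to $h$ a $\flat$-invariant element of $\mathcal H^{\ge b}$ so as to achieve $\deg_b(h)\le0$. Such a change does not affect the action on $M_{b'}$ for $b'<b$.

Suppose then that $\deg_{b'}(h)\le0$ for all $b'<b$, but that $k=\deg_b(h)>0$. Put $\Lambda=\Lambda_{b,k}(h)$, which is symmetric by Lemma 3.1.4. We claim that $\Lambda$ is left multiplication by an element of $J_b$.

Choose $n$ with $nk>b$. Write $h^n=r+g$, where $g\in\mathcal H^{\ge b}$ and $r$ involves only the $C_z$ with $\mathbf a(z)<b$. By Lemma 3.1.3 applied to $h^n$, the coefficients of $r$ have degree at most $0$. Hence $\deg_b(r)\le b<nk$. It follows that $\deg_b(g)\le nk$ and $\Lambda_{b,nk}(g)=\Lambda^n$.

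By Lemma 3.1.2, the coefficients $g_z$ with $\mathbf a(z)=b$ have degree at most $nk-b$, and $\Lambda^n$ is left multiplication by an element of $J_b$. By (J4), we therefore have $\Lambda^n(1_d)=0$ for all but finitely many $d\in\mathcal D$ with $\mathbf a(d)=b$.

A symmetric operator on a positive definite space has the same kernel as its powers. So $\Lambda(1_d)=0$ for all but finitely many $d$, and we may define
$$j'=\sum_{d\in\mathcal D,\ \mathbf a(d)=b}\Lambda(1_d)\in J_b.$$
Lemma 3.1.4 (i) and (J4) give $j't_x=\sum_d\Lambda(1_dt_x)=\Lambda(t_x)$. This proves the claim.

Since $\Lambda$ is symmetric, we have $j'^\flat=j'$. Subtracting $v^{k-b}\sum_zj'_zC_z$ from $h$ therefore preserves $\flat$-invariance and lowers $\deg_b(h)$. After finitely many such steps, $\deg_b(h)\le0$.

As $\mathbf a$ is bounded, we eventually obtain $h$ with $\deg_b(h)\le0$ for every $b$. The same inequalities hold for $h^n$, and $\Lambda_{a,0}(h^n)$ is left multiplication by $j^n$. Lemmas 3.1.3 and 3.1.2 now give the result. ∎

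## 4. The values of the $\mathbf a$-function

We combine §2 and §3 to prove the main theorem.

### 4.1 Orders of vanishing

**Definition 4.1.1.** Let $\mathcal V^{\ge b}$ consist of those $F\in\mathcal V$ with
$$\deg F_1\le-2b\quad\text{and}\quad\deg F_O\le-b\ \text{ for }O\ne1.$$
For such $F$, let $\operatorname{lead}_b(F)\in\mathbb Q^{\mathcal O}$ be the vector formed by the coefficient of $v^{-2b}$ in $F_1$ and the coefficients of $v^{-b}$ in the other $F_O$. For $j\in J$, define $\lambda(j)\in\mathbb Z^{\mathcal O}$ by
$$\lambda_1(j)=\sum_{d\in\mathcal D}n_dj_d,\qquad\lambda_O(j)=\sum_{z\in O}j_z\quad(O\ne1).$$

Note that $\operatorname{lead}_b$ vanishes on $\mathcal V^{\ge b+1}$.

**Theorem 4.1.2.** *Let $(W,S,L)$ be a weighted Coxeter system of finite rank satisfying P1–P15. If $j\in J_a$ satisfies $j^\flat=j=j^3$, then there exists $F\in\mathcal V^{\ge a}$ with $\operatorname{lead}_a(F)=\lambda(j)$.*

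*In particular, let $d\ne1$ be a distinguished involution, with conjugacy class $O_d$. There is a rational linear combination $F$ of the vectors $\Theta(V)$, for rational representations $V$ of finite standard parabolic subgroups, such that*
$$F_1=v^{-2\mathbf a(d)}+\text{lower terms},\qquad F_{O_d}=n_d\,v^{-\mathbf a(d)}+\text{lower terms},$$
*and $\deg F_O<-\mathbf a(d)$ for all other $O$.*

*Proof.* Take $h$ as in Proposition 3.2.1. For an odd prime $p$ we have $j^p=j$, so
$$h^p=v^{-a}\sum_zj_zC_z+\sum_{\mathbf a(z)\ge a}r_zC_z,\qquad\deg r_z<-a.$$

For $O\ne1$, the polynomial $\theta_O(C_z)=\sum_{y\in O}p_{y,z}$ lies in $\mathbb Z[v^{-1}]$. Its constant term is $1$ if $z\in O$, and $0$ otherwise. Hence
$$\deg\big(\theta_O(h^p)-\lambda_O(j)v^{-a}\big)<-a.$$
For the remaining class we have $\theta_1(C_z)=p_{1,z}$, and (J3) gives
$$\deg\big(\theta_1(h^p)-\lambda_1(j)v^{-2a}\big)<-2a.$$
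Theorem 2.2.1 now supplies $F$. For the last statement, take $j=1_d$. ∎

**Remark 4.1.3.** Theorem 4.1.2 confines the $\mathbf a$-values of $W$ to the set of $b$ for which $\operatorname{lead}_b(\mathcal V^{\ge b})$ contains a vector of the stated shape. This finite set can be found by linear algebra, without computing any Kazhdan–Lusztig polynomial of $W$.

### 4.2 Counting

**Lemma 4.2.1.** *Let $F^{(i)}\in\mathcal V^{\ge b_i}$ for $1\le i\le r$. Suppose that, for each $b$, the vectors $\operatorname{lead}_b(F^{(i)})$ with $b_i=b$ are linearly independent. Then $r\le\dim\mathcal V$. If equality holds, then these vectors span $\operatorname{lead}_b(\mathcal V^{\ge b})$ for every $b$.*

*Proof.* Take a nontrivial combination of the $F^{(i)}$, and let $b$ be the least $b_i$ that occurs in it. The combination lies in $\mathcal V^{\ge b}$ and has nonzero image under $\operatorname{lead}_b$. So it is nonzero, and it does not lie in $\mathcal V^{\ge b+1}$. Both assertions follow. ∎

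**Corollary 4.2.2.** *Assume P1–P15. The number of distinct pairs $(\mathbf a(d),O_d)$ with $d\in\mathcal D$ is at most the number of conjugacy classes of finite cyclic subgroups of $W$. The same bound, which does not depend on $L$, holds for the number of values of $\mathbf a$.*

*Proof.* Choose one $d$ for each pair, and apply Theorem 4.1.2 to $1_d$. For a fixed value of $\mathbf a(d)$, the vectors $\lambda(1_d)$ are linearly independent, because the classes $O_d$ are distinct. Now use Lemmas 4.2.1 and 1.3.3 (ii), together with (J3). ∎

## 5. Groups whose $\mathbf a$-values all come from finite parabolic subgroups

In §5 we take $L=\ell$, so that P1–P15 hold unconditionally and $n_d=1$. By P12, the $\mathbf a$-function of $W_I$ is the restriction of that of $W$. We prove $(*)$ by constructing a basis, as in Lemma 4.2.1, from involutions in finite parabolic subgroups.

### 5.1 Types of involutions

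Every element $x$ with $x^2=1$ is conjugate to the longest element of a finite group $W_I$ in which that longest element is central. The subset $I$ is unique up to conjugacy [19]. We call its Coxeter type the *type* of $x$.

Let $\overline{\mathcal V}$ be the image of $\mathcal V$ under the map that adds together the coordinates $F_O$ belonging to classes of the same type. Definition 4.1.1, Theorem 4.1.2 and Lemma 4.2.1 apply equally to $\overline{\mathcal V}$.

For a finite Coxeter type $X$, let $e(X)$ be the number of conjugacy classes of cyclic subgroups of $W(X)$ that lie in no proper parabolic subgroup.

**Lemma 5.1.1.** *We have $\dim\overline{\mathcal V}\le\sum_Xe(X)$, where $X$ runs over the distinct types of the finite standard parabolic subgroups of $W$.*

*Proof.* The contribution of $W_I$ to $\overline{\mathcal V}$ depends only on its type $X$. By Lemma 1.3.3 (i), representations induced from proper parabolic subgroups contribute nothing new. They span a subspace of codimension $e(X)$ in the span of the rational representations, by Frobenius reciprocity. ∎

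We have $e(X\times A_1^k)=1$ if $X$ is empty, is $A_n$, or is $I_2(p)$ with $p$ an odd prime. We also have $e(D_4)=e(H_3)=3$.

We use the following standard facts about $D_4$ and $H_3$; see [4, 10].

- The longest element $w_0$ acts as $-1$.
- The $\mathbf a$-values are $0,1,2,3,6,7,12$ for $D_4$ and $0,1,2,3,5,6,15$ for $H_3$. Multiplication by $w_0$ reverses each list.
- The elements with $\mathbf a=1$ are the nonidentity elements with a unique reduced expression.
- Each left cell with $\mathbf a=3$ affords the sum of two distinct irreducible characters, both rational.

**Lemma 5.1.2.**

(i) *The group $D_4$ contains a distinguished involution of type $A_1^3$ with $\mathbf a=7$. It also contains an involution $y\notin\mathcal D$ of type $A_1$ with $\mathbf a(y)=3$ and $t_y^3=t_y$.*

(ii) *The group $H_3$ contains a distinguished involution of type $A_1^2$ with $\mathbf a=6$. It also contains an involution $y\notin\mathcal D$ of type $A_1^2$ with $\mathbf a(y)=3$ and $t_y^3=t_y$.*

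*Proof.* An involution with a unique reduced expression is a palindrome, and hence a reflection. So every involution with $\mathbf a=7$ in $D_4$, or with $\mathbf a=6$ in $H_3$, is $w_0$ times a reflection. It therefore has the stated type.

In $D_4$, let $s$ be the branch node and let $u$ be the product of the other three generators. Put $y=usu$, which is a reflection. Then $w_0y=sus$, and star operations show that $sus$ lies in the two-sided cell of $u$. Thus $\mathbf a(y)=\mathbf a(u)=3$. Since $y\le_Lu$, property P9 puts $y$ in the left cell of $u$. As $u\in\mathcal D$, property P13 gives $y\notin\mathcal D$.

In $H_3$, let $y$ be $w_0$ times the longest element of the subgroup of type $A_2$. It has type $A_1^2$ and length $12$, and $\mathbf a(y)=3$. It is not distinguished, since $\ell(d)\equiv\mathbf a(d)\pmod2$ for $d\in\mathcal D$.

In both cases, let $\Gamma$ be the left cell of $y$ and $d$ its distinguished involution. Since $\Gamma$ affords two distinct irreducible characters, $\Gamma\cap\Gamma^{-1}=\{d,y\}$. So $t_y^2=t_d+mt_y$ for some integer $m$. The two characters of this ring are rational, so $m^2+4$ is a square. Hence $m=0$ and $t_y^3=t_y$. ∎

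### 5.2 The criterion

**Theorem 5.2.1.** *Let $(W,S)$ have finite rank and equal parameters, and suppose that the following hold.*

(a) *Each finite standard parabolic subgroup has at most one irreducible component of rank at least $2$. Any such component has type $A_3$, $A_4$, $D_4$, $H_3$ or $I_2(p)$, with $p$ an odd prime.*

(b) *Attach the numbers $6+k$, $5+k$, $6$ and $7$ to the types $A_3\times A_1^k$, $I_2(5)\times A_1^k$, $H_3$ and $D_4$, respectively. No two distinct types that occur as standard parabolic subgroups of $W$ receive the same number.*

*Then $(*)$ holds. More precisely, for each $d\in\mathcal D$ there is an element $x$ of a finite standard parabolic subgroup, with $x^2=1$, that has the same type and the same $\mathbf a$-value as $d$.*

*Proof.* Condition (b) excludes $D_4\times A_1$ and $H_3\times A_1$, since these contain $A_3\times A_1$ and $I_2(5)\times A_1$, respectively. Every type $X$ that occurs is therefore in the table below. For each such $X$ we choose $e(X)$ elements: the longest element $w_X$ and, for $D_4$ and $H_3$, the two elements of Lemma 5.1.2.

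| $X$ | $x$ | $\mathbf a(x)$ | type of $x$ | $x\in\mathcal D$ |
|---|---|---|---|---|
| $A_1^k$ | $w_X$ | $k$ | $A_1^k$ | yes |
| $I_2(p)\times A_1^k$ | $w_X$ | $p+k$ | $A_1^{k+1}$ | yes |
| $A_3\times A_1^k$ | $w_X$ | $6+k$ | $A_1^{k+2}$ | yes |
| $A_4\times A_1^k$ | $w_X$ | $10+k$ | $A_1^{k+2}$ | yes |
| $D_4$ | $w_X$ | $12$ | $D_4$ | yes |
| $D_4$ | Lemma 5.1.2 | $7$ | $A_1^3$ | yes |
| $D_4$ | $y$ | $3$ | $A_1$ | no |
| $H_3$ | $w_X$ | $15$ | $H_3$ | yes |
| $H_3$ | Lemma 5.1.2 | $6$ | $A_1^2$ | yes |
| $H_3$ | $y$ | $3$ | $A_1^2$ | no |

Each chosen $x$ satisfies $t_x^\flat=t_x=t_x^3$. Theorem 4.1.2, applied in $W(X)$, gives a vector $F^{(x)}\in\overline{\mathcal V}^{\ge\mathbf a(x)}$. Its leading vector has a $1$ in the coordinate of the type of $x$, and a $1$ in the identity coordinate if $x\in\mathcal D$. Its other entries are zero.

Suppose that two chosen elements have the same $\mathbf a$-value and the same type. This type must be $A_1^r$ for some $r$, and the two elements have the same value of $\mathbf a-r$. In the first four rows that value is $0$, $p-1$, $4$ and $8$. For the two extra elements of $D_4$ it is $4$ and $2$, and for those of $H_3$ it is $4$ and $1$.

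We cannot have $p-1=8$, and condition (b) rules out a coincidence with $\mathbf a-r=4$. The only remaining possibility is the pair consisting of $w_{A_2}$ and $y\in D_4$. Just one of these two is distinguished. Hence, for each $b$, the leading vectors of the $F^{(x)}$ with $\mathbf a(x)=b$ are linearly independent.

There are $\sum_Xe(X)$ vectors $F^{(x)}$. By Lemmas 5.1.1 and 4.2.1, their leading vectors span $\operatorname{lead}_b(\overline{\mathcal V}^{\ge b})$ for every $b$.

Now let $d\in\mathcal D$ and put $b=\mathbf a(d)$. By Theorem 4.1.2, this span contains a vector that is nonzero in the coordinate of the type of $d$. For $d\neq1$, it follows that some chosen $x$ has $\mathbf a(x)=b$ and the same type as $d$. The case $d=1$ is trivial, and $(*)$ follows from (J3). ∎

### 5.3 Examples

In the first two examples, $W$ is the simply laced Coxeter group of a finite graph.

**Example 5.3.1.** Suppose that the graph has no induced $K_{1,3}$ and no induced pair of disjoint edges. The finite types that occur have the form $A_n\times A_1^k$ with $n\le4$, so $(*)$ holds. This covers the complement of every graph of girth at least $5$. For the complement of the Petersen graph, a Coxeter system of rank $10$, we get
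$$\mathbf a(W)=\{0,1,2,3,4,6,10\}.$$

**Example 5.3.2.** For a complete multipartite graph, the only finite types that can occur are $A_1^k$, $A_2$, $A_3$ and $D_4$, so $(*)$ holds. For $K_{m,n}$ with $m\ge3$ and $m\ge n\ge1$, we obtain
$$\mathbf a(W)=\{0,1,\dots,m\}\cup\{6,7,12\}.$$
The graph $K_{4,1}$ is $\widetilde D_4$, and here the list agrees with the dimensions of the Springer fibres in type $D_4$, as required by [14]. For $K_{3,3}$, the list shows that $4,5,8,9,10$ and $11$ are not values of $\mathbf a$.

**Example 5.3.3.** The compact hyperbolic group $[3,5,3]$ has maximal parabolic subgroups of types $H_3$ and $A_2\times A_1$. Theorem 5.2.1 gives
$$\mathbf a(W)=\{0,1,2,3,4,5,6,15\}.$$

## 6. Concluding remarks

Theorem 4.1.2 falls short of $(*)$ because vectors coming from different parabolic subgroups can have the same leading term. For example, subtract the vector of Example 1.3.2 for $A_2\times A_2$ from the one for $A_3$, working in $\overline{\mathcal V}$. The identity coordinate of the difference begins with $v^{-14}$, and the $A_1$ coordinate begins with $v^{-7}$. The $A_1^2$ coordinate has degree $-8$. So if both types occur, the argument of §5 does not exclude a distinguished reflection with $\mathbf a$-value $7$.

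The proof of Theorem 2.2.1 works for any trace supported on elements of finite order. Further traces of this kind, with suitable degree bounds on the $T_w$, could separate such vectors and enlarge the class of groups in Theorem 5.2.1.

Our method also does not distinguish two cells with the same $\mathbf a$-value and the same classes of distinguished involutions. Passing from $(*)$ to Lusztig's statement about cells therefore needs a further argument. Finally, §2 holds for all weights, but §3 depends on the idempotents $1_d$. It would be useful to know whether substitutes for them exist without assuming P1–P15.
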